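\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\B}{\{0,1\}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}
\newtheorem*{questions}{Questions}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\begin{document}
\title{Oscillations without local negative feedback:\\ two short constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruet proved that an and-net without local negative cycle may have no fixed point, and that a Boolean network without local negative cycle may have an antipodal attractive cycle. We give short proofs of both theorems, directly from the definitions. The first uses a $12$-dimensional and-net given by three formulas. This and-net also has an attractive cycle, which settles a question left open by Ruet. The second uses a pair of shift registers, and gives a fixed-point-free example in every dimension $n\geqslant 6$.
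\end{abstract}

\section{Introduction}

A Boolean network is a map $f:\B^n\to\B^n$, regarded as the update rule of $n$ interacting components, such as genes. At each state, the influences between components form a signed directed graph, and the cycles of these graphs are the \emph{local} cycles of $f$. A network with no local cycle has exactly one fixed point \cite{SD05}, and a network with no local positive cycle has at most one \cite{RRT08}. Thomas' rule that oscillations require negative feedback \cite{Tho81} suggests similar statements for negative cycles, at least for and-nets, the networks whose rules are conjunctions.

\begin{questions}
Suppose that $f$ has no local negative cycle.
\begin{enumerate}
\item Must $f$ have a fixed point? Is this so if $f$ is an and-net?
\item Is $f$ free of attractive cycles, or at least of antipodal ones?
\item Is $f$ free of attractive cycles if it is an and-net?
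\end{enumerate}
\end{questions}

Ruet \cite{Rue17} answered Questions 1 and 2 negatively and left Question 3 open. For Question 1 he expands a $4$-dimensional and-net to dimension $12$. His argument combines a reduction theorem \cite{NRTC11}, a characterization of the local cycles of and-nets \cite{RR13}, and a lemma on delocalizing cycles by expansion. For Question 2 he modifies the dynamics near an antipodal cycle in dimension $n\geqslant 7$, and checks the result using isometries of the cube and a case analysis of ten families of pairs of points. Later, Tonello \cite{Ton19} and Faur\'e and Kaji \cite{FK18} obtained $6$-dimensional networks with no fixed point and no local negative cycle, by applying general conversion theorems to a multivalued example of Richard \cite{Ric10}. These conversions do not address and-nets or antipodal cycles. Ruet's antipodal construction was extended to $n=6$ in \cite{TFC19}.

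Our two proofs follow one plan. We divide the components into two blocks, so that every cycle inside a block is positive, and show that no local cycle meets both blocks. This requires no enumeration of cycles and no earlier theorem.

Section \ref{sec:and} treats Question 1. We keep from \cite{Rue17} the $4$-dimensional seed, and from \cite{RR13,Rue17} the idea of obstructing a cycle with opposite literals. The and-net built on this seed is new, and it also answers Question 3, which to our knowledge had remained open. Section \ref{sec:anti} treats Question 2. Its two feedback rules are those of Richard's example \cite[Example 6]{Ric10}, with a level read as a number of ones, as in \cite{Ton19,FK18}. The new step is to feed these rules into shift registers, which makes the cycle antipodal and works for all $n\geqslant 6$.

\section{Definitions and statement of results}

We write $\bar\alpha=1-\alpha$ for $\alpha\in\B$, and $\zero,\one$ for the constant words of any length. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

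\subsection{Boolean networks}

In the \emph{asynchronous dynamics} of $f:\B^n\to\B^n$, a state $x$ may move by changing any one coordinate $i$ with $f_i(x)\neq x_i$. An \emph{attractive cycle} is a periodic orbit of $f$ on which each step changes exactly one coordinate. It is thus a cycle which the asynchronous dynamics cannot leave. It is \emph{antipodal} if, up to permuting and complementing coordinates, it is the cycle of length $2n$
\[
\theta:\quad 00\cdots0\to10\cdots0\to110\cdots0\to\cdots\to11\cdots1\to01\cdots1\to\cdots\to0\cdots01\to00\cdots0 .
\]

\subsection{Interaction graphs}

The vertices of the graph $\G(f)(x)$ are the components. There is an edge $j\to i$, possibly a loop, if changing $x_j$ alone changes $f_i(x)$. The edge is \emph{positive} if $x_j$ and $f_i(x)$ change in the same direction, and \emph{negative} otherwise. A cycle is \emph{negative} if it has an odd number of negative edges, and \emph{positive} otherwise. A \emph{local} cycle is a directed cycle of $\G(f)(x)$ for some $x$. The \emph{global} graph $\G(f)$ is the union of all the $\G(f)(x)$.

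\subsection{And-nets}

An \emph{and-net} is a network in which each $f_i$ is a product of literals $x_j$ or $\bar x_j$ on distinct variables. A factor $x_j$ of $f_i$ gives a positive edge $j\to i$, and a factor $\bar x_j$ a negative one. This edge is present in $\G(f)(x)$ exactly when all the other factors of $f_i$ equal $1$ at $x$. In particular, if two factors of $f_i$ vanish at $x$, then no edge of $\G(f)(x)$ enters $i$.

\subsection{Statement of results}

The positive results on negative cycles need either the global graph or an extra hypothesis. A network without fixed point has a negative cycle in $\G(f)$ \cite{Ric10}, and it has a local one if it does not increase Hamming distances \cite{Ric11}. An and-net with an antipodal attractive cycle also has a local negative cycle \cite{Rue16}.

Theorems A and B are the two main theorems of \cite{Rue17}. Theorem B is slightly strengthened: the examples in \cite{Rue17} require $n\geqslant7$ and have fixed points.

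\begin{thma}
There is an and-net of dimension $12$ which has neither a fixed point nor a local negative cycle.
\end{thma}

\begin{thmb}
For every $n\geqslant 6$, there is a Boolean network of dimension $n$ which has an antipodal attractive cycle, no fixed point and no local negative cycle.
\end{thmb}

The third theorem answers Question 3. It is not needed for the other two.

\begin{thmc}
The and-net of Theorem A can be chosen to have an attractive cycle.
\end{thmc}

\section{First construction: An and-net without fixed point}
\label{sec:and}

\subsection{Definition of the counter-example}

Take twelve variables $a_i,b_i,c_i$, indexed by $i\in\Z/4\Z$, and define $f(a,b,c)=(a',b',c')$ by
\begin{equation}
\label{eq:f}
a_i'=\bar b_{i+2}\,\bar c_{i+2},\qquad
b_i'=a_i\,\bar b_{i+2}\,\bar c_{i+1},\qquad
c_i'=b_i\,\bar a_{i+2}.
\end{equation}
We name the vertices of the interaction graphs after the variables.

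\subsection{No fixed point}

\begin{lemma}
\label{lem:fix}
The and-net $f$ has no fixed point.
\end{lemma}
\begin{proof}
At a fixed point, the third rule gives $c_i\leqslant b_i$ for all $i$, so the first gives $a_i=\bar b_{i+2}$. The third rule then gives $c_i=b_i$, and the second becomes
\begin{equation}
\label{eq:seed}
b_i=\bar b_{i+1}\,\bar b_{i+2}.
\end{equation}
Any two distinct indices modulo $4$ form a pair $\{i,i+1\}$ or $\{i,i+2\}$, so at most one of the $b_i$ equals $1$. Hence $b_i=b_{i+1}=b_{i+2}=0$ for some $i$, contradicting \eqref{eq:seed}.
\end{proof}

\subsection{No local negative cycle}

\begin{lemma}
\label{lem:and}
Every local cycle of $f$ is positive.
\end{lemma}
\begin{proof}
Call the four edges $c_i\to b_{i-1}$ \emph{crossings}. By \eqref{eq:f}, every other edge either is positive and keeps the index, or is negative and adds $2$ to the index. A cycle returns to its initial index, so a cycle without crossing is positive.

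Suppose that a cycle of $\G(f)(a,b,c)$ uses a crossing. Only crossings change the parity of the index, so the cycle uses a crossing out of an even index and a crossing out of an odd index. These two indices are consecutive modulo $4$. Thus, for some $i$, the cycle contains both the edge $c_i\to b_{i-1}$ and the vertex $c_{i+1}$. Now
\[
b_{i-1}'=a_{i-1}\,\bar b_{i+1}\,\bar c_i
\qquad\text{and}\qquad
c_{i+1}'=b_{i+1}\,\bar a_{i-1}.
\]
The presence of $c_i\to b_{i-1}$ forces $a_{i-1}=1$ and $b_{i+1}=0$. Both factors of $c_{i+1}'$ then vanish, so no edge enters $c_{i+1}$, a contradiction.
\end{proof}

Lemmas \ref{lem:fix} and \ref{lem:and} prove Theorem A.

\subsection{An attractive cycle}

\begin{proof}[Proof of Theorem C]
Consider the following states, in which the coordinate about to change is underlined.
\[
\begin{array}{c|ccc}
 & a_0a_1a_2a_3 & b_0b_1b_2b_3 & c_0c_1c_2c_3\\ \hline
x^0 & 1\underline{0}01 & 1000 & 1000\\
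x^1 & 1101 & 1\underline{0}00 & 1000\\
x^2 & 110\underline{1} & 1100 & 1000\\
x^3 & 1100 & 1100 & 1\underline{0}00\\
x^4 & 1100 & \underline{1}100 & 1100\\
x^5 & 1100 & 0100 & \underline{1}100\\
x^6 & 1100 & 0100 & 0100
\end{array}
\]
At $x^0,\ldots,x^5$ we have $a_0=c_0=1$ and $a_2=b_2=b_3=c_2=c_3=0$. There \eqref{eq:f} gives $a_0'=a_1'=1$ and $a_2'=b_2'=b_3'=c_2'=c_3'=0$, together with
\[
b_1'=a_1,\qquad a_3'=\bar b_1\,\bar c_1,\qquad c_1'=b_1\,\bar a_3,\qquad b_0'=\bar c_1,\qquad c_0'=b_0 .
\]
Hence $f(x^k)=x^{k+1}$ for $0\leqslant k\leqslant5$. The state $x^6$ is the image of $x^0$ under the rotation $i\mapsto i+1$ of the indices, which commutes with $f$ and has order $4$. So the orbit of $x^0$ closes after $24$ steps, each of which changes exactly one coordinate.
\end{proof}

\section{Second construction: Antipodal attractive cycles}
\label{sec:anti}

\subsection{Definition of the counter-example}

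Let $n=3+m$ with $m\geqslant3$, and write a state as a pair of blocks $(x,y)\in\B^3\times\B^m$. Call a block \emph{low} if it contains at most one $1$, and \emph{high} otherwise. Both blocks have length at least $3$, so a block within Hamming distance $1$ of $\zero$ is low, and a block within distance $1$ of $\one$ is high. Put
\[
u=\begin{cases}
[y=\zero] & \text{if $x$ is low,}\\
[y\neq\one] & \text{if $x$ is high,}
\end{cases}
\qquad\qquad
v=\begin{cases}
[x=\one] & \text{if $y$ is low,}\\
[x\neq\zero] & \text{if $y$ is high.}
\end{cases}
\]
The network $g$ shifts each block one place to the right, inserting $u$ and $v$:
\[
g(x,y)=(u,x_1,x_2;\ v,y_1,\ldots,y_{m-1}).
\]

\subsection{The antipodal cycle}

\begin{lemma}
\label{lem:theta}
The cycle $\theta$ is an attractive cycle of $g$, and $g$ has no fixed point.
\end{lemma}
\begin{proof}
The table lists the states of $\theta$ in order, with the values of $u$ and $v$ read from their definitions. Exponents denote repetition.
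\[
\begin{array}{ccc|cc}
x & y & & u & v\\ \hline
1^k0^{3-k} & \zero & (0\leqslant k<3) & 1 & 0\\
\one & 1^k0^{m-k} & (0\leqslant k<m) & 1 & 1\\
0^k1^{3-k} & \one & (0\leqslant k<3) & 0 & 1\\
\zero & 0^k1^{m-k} & (0\leqslant k<m) & 0 & 0
\end{array}
\]
In each row, $g$ leaves one block unchanged and changes bit $k+1$ of the other. It therefore sends each state of $\theta$ to the next one.

At a fixed point, the shifts force both blocks to be constant. But the four states with constant blocks lie on $\theta$, so they are not fixed.
\end{proof}

\subsection{No local negative cycle}

\begin{lemma}
\label{lem:shift}
Every local cycle of $g$ is positive.
\end{lemma}
\begin{proof}
Since $[y=\zero]\leqslant[y\neq\one]$, the function $u$ is nondecreasing in $x$. Since $[x=\one]\leqslant[x\neq\zero]$, the function $v$ is nondecreasing in $y$. The shifts give positive edges too, so every edge inside a block is positive.

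Suppose that $\G(g)(x,y)$ has an edge from the second block to the first, that is, changing one bit of $y$ changes $u$. If $x$ is low, then $y$ is within distance $1$ of $\zero$, hence low. If $x$ is high, then $y$ is within distance $1$ of $\one$, hence high. So $x$ and $y$ have the \emph{same} type.

Suppose that $\G(g)(x,y)$ has an edge from the first block to the second, that is, changing one bit of $x$ changes $v$. If $y$ is low, then $x$ is within distance $1$ of $\one$, hence high. If $y$ is high, then $x$ is within distance $1$ of $\zero$, hence low. So $x$ and $y$ have \emph{opposite} types.

No state has edges of both kinds. Every local cycle therefore stays in one block, and is positive.
\end{proof}

Lemmas \ref{lem:theta} and \ref{lem:shift} prove Theorem B.

\section{Additional remarks}

\subsection{The role of the factors in the and-net}

Equation \eqref{eq:seed} is, up to reversing the indices, the fixed-point equation of the seed in \cite{Rue17}. At a fixed point the variables $a_i$ and $c_i$ would carry no further information. They serve to put the two factors of $c_{i+1}'$, negated, into $b_{i-1}'$, which is what Lemma \ref{lem:and} uses.

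The factor $\bar c_{i+2}$ of $a_i'$ is needed only for Theorem C. Without it, Lemmas \ref{lem:fix} and \ref{lem:and} still hold, but both $a_2$ and $c_0$ could change at $x^5$. A similar branching prevents the attractor described in \cite{Rue17} from being an attractive cycle.

\subsection{Sharpness}

A computation with a satisfiability solver \cite{TFC19} shows that, for $n\leqslant5$, a network with an attractive cycle or without a fixed point has a local negative cycle. The range $n\geqslant6$ in Theorem B is thus optimal. Moreover, by the result of \cite{Rue16} recalled above, the network of Theorem B cannot be an and-net, so no single network can establish both Theorem A and Theorem B.

\section{Conclusion}

In both examples, the two blocks together form a negative feedback loop, but no local cycle can travel from one block to the other and back. This accounts for both of Ruet's theorems, and it shows that local negative cycles are not necessary for attractive cycles even in and-nets. We do not know the least dimension of an and-net with no fixed point and no local negative cycle; by Theorem A and \cite{TFC19}, it lies between $6$ and $12$.

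\end{document}
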